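\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Sharp Analytical Criterion for Chaos in Sinusoidally Forced Series LCR Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which series LCR circuits with a three-segment resistor and a saddle at the origin can be made chaotic by a sinusoidal source. In the usual normalization, a Smale horseshoe occurs for some amplitude and frequency if and only if the outer slope satisfies $b>\sigma-2\sqrt\beta$. Otherwise every bounded solution converges to one with the period of the source. We also prove chaos at the published double-band operating points of two such circuits. The Murali-Lakshmanan-Chua circuit has a horseshoe for every amplitude $f_*<f\le0.3$, where $f_*\approx0.1011$ is given in closed form. With the amplitude as the only parameter, it also has period-doubling cascades, antimonotonicity, and strange attractors for a set of amplitudes of positive measure. The circuit with the simplified nonlinear element has a horseshoe for $0.3075\le f\le0.36$. No trajectory is computed numerically.

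\medskip\noindent
{\bf PACS numbers:} 05.45.-a; 05.45.Ac\\
{\bf Keywords:} chaos, horseshoe, antimonotonicity, piecewise-linear
\end{abstract}

\maketitle

\section{Introduction}

Piecewise-linear circuits have served as basic models of chaos since Matsumoto's study of Chua's circuit \cite{Mat}. Among the smallest are the forced series LCR circuits containing a \emph{Chua's diode} \cite{MLC} or a \emph{simplified nonlinear element} \cite{Arul}. Sivaganesh, Arulgnanam and Seethalakshmi \cite{SAS} solved these circuits and their parallel counterparts in each linear region. By joining the solutions step by step they obtained diagrams showing period doubling, antimonotonicity, and one-band and double-band chaos. Such diagrams are finite numerical evaluations. They do not prove that chaos occurs, and they do not say which circuits can be chaotic.

Rigorous results are available for related systems. Levinson \cite{Lev} proved chaos in a piecewise-linear relaxation oscillator. Melnikov's method applies to piecewise-linear oscillators close to a system with a homoclinic loop \cite{GZ}. Exact homoclinic and heteroclinic thresholds are known for impact oscillators, in which the nonlinearity acts instantaneously \cite{SR,Hog}. Rank one chaos has been studied in a Murali-Lakshmanan-Chua (MLC) circuit with added switches \cite{OMW}. We know of no published necessary and sufficient condition for chaos in the series circuits, and of no proof of chaos at their operating points. This paper gives both. The main tool is that the tangency of the invariant manifolds fixes the time spent in an outer region, independently of the source.

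A \emph{horseshoe} will mean a compact hyperbolic set on which an iterate of the period map is conjugate to a full shift. A transverse homoclinic orbit produces one \cite{PT}. An amplitude is a \emph{dissipative tangency} if an area-contracting periodic saddle has a quadratic homoclinic tangency there, which unfolds with nonzero speed as the amplitude varies. The orbits involved will cross the breakpoints transversally, so the period map is analytic near them. By known local theorems, every neighbourhood of a dissipative tangency contains
\begin{itemize}
\item a set of amplitudes of positive measure with a H\'enon-like strange attractor \cite{MV} (see \cite{GST} for the rescaling without linearizing coordinates);
\item period-doubling cascades \cite{YA,PT}, and amplitudes with infinitely many stable periodic orbits \cite{Rob};
\item infinitely many orbit-creation and infinitely many orbit-annihilation values, which is antimonotonicity \cite{KKY}.
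\end{itemize}

In Section \ref{sec:2} we solve the general series circuit and prove the criterion. In Section \ref{sec:3} we construct homoclinic orbits at finite frequency and treat the two circuits. All decimals are rounded values of the elementary expressions given in the text.

\section{Analytical Criterion for Chaos in Series LCR circuit systems}
\label{sec:2}

The normalized state equations are
\begin{equation}\label{eq:sys}
\dot x=y-g(x),\qquad \dot y=-\sigma y-\beta x+f\sin\omega t ,
\end{equation}
with $\beta,\sigma>0$ and $T=2\pi/\omega$. Here $g(x)=ax+k\,d(x)$, where $k=b-a$ and $d(x)=\max(x-1,0)+\min(x+1,0)$. The characteristic polynomials in the central region $D_0$ ($|x|\le1$) and the outer regions $D_{\pm1}$ are
\[
P(z)=z^2+Az+B,\qquad Q(z)=z^2+Cz+D=P(z)+k(z+\sigma),
\]
where $A=\sigma+a$, $B=\beta+a\sigma$, $C=\sigma+b$ and $D=\beta+b\sigma$. Note that $C^2-4D=(b-\sigma)^2-4\beta$.

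We assume throughout that $B<0$, so the origin is a saddle. Then $P(z)=(z-\lambda)(z+\mu)$ with $\lambda,\mu>0$. Since $P(-\sigma)=\beta>0$, we have $\sigma>\mu$. Also
\begin{equation}\label{eq:a}
a<-\beta/\sigma\le\sigma-2\sqrt\beta .
\end{equation}

The linear system of $D_0$ has a periodic solution $(x_p,y_p)$. After a shift of time, $x_p=\rho\cos\omega t$ with $\rho=f/|P(i\omega)|$. Put
\[
x=x_p+u+v,\qquad y=y_p-(\sigma-\mu)u-(\sigma+\lambda)v .
\]
Then Eq.~\eqref{eq:sys} becomes
\[
\dot u=\lambda u-p\,d(x),\quad \dot v=-\mu v+q\,d(x),\qquad
p=k\frac{\sigma+\lambda}{\lambda+\mu},\quad q=k\frac{\sigma-\mu}{\lambda+\mu}.
\]
This system has the symmetry $(u,v,t)\mapsto(-u,-v,t+T/2)$. With $h(t)=1-\rho\cos\omega t$, the region $D_0$ is $-h(t-T/2)\le u+v\le h(t)$.

In the region $D_{+1}$ the equations are
\begin{equation}\label{eq:out}
\dot u=\lambda u-ps,\qquad \dot v=-\mu v+qs,\qquad s=u+v-h(t).
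\end{equation}
We solve them for any analytic $h$, assuming $b>\sigma-2\sqrt\beta$. By Eq.~\eqref{eq:a}, $p$ and $q$ are then positive. Let $E$ solve $Q(\partial)E=0$ with $E(0)=0$ and $E'(0)=1$, where $\partial=d/dt$. For $h=0$, the solution starting at $(u,v)=(1,0)$ has $u=m$ and $s=n$, where
\[
m=E'+(\mu-q)E,\qquad n=E'+\mu E,\qquad m'=\lambda m-pn .
\]

If $|b-\sigma|<2\sqrt\beta$, then $E'/E$ decreases from $+\infty$ to $-\infty$ before the first positive zero of $E$. If $b\ge\sigma+2\sqrt\beta$, it decreases from $+\infty$ to the larger root of $Q$. That root is less than $-\mu$, because $Q(-\mu)=k(\sigma-\mu)>0$ and $C/2>\mu$. In both cases $m$ and $n$ have first positive zeros $\ell_0$ and $\tau$, with $\ell_0<\tau$. The quantity $n'^2-nn''$ is a constant multiple of $e^{-Ct}$ and is positive at $\tau$. Hence $n$ is log-concave on $[0,\tau)$.

Write $w=\lambda h-\dot h$ and $\bar w=\mu h+\dot h$. Let $U(\theta,t)$ and $S(\theta,t)$ be the values of $u$ and $s$ on the solution of Eq.~\eqref{eq:out} with $(u,v)=(h(\theta),0)$ at time $\theta$. Variation of constants and integration by parts give
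\begin{subequations}\label{eq:US}
\begin{align}
U(\theta,t)&=h(t)+\int_\theta^t m(t-r)w(r)\,dr\nonumber\\
&=m(t-\theta)h(\theta)+p\int_\theta^t n(t-r)h(r)\,dr,\label{eq:U}\\
S(\theta,t)&=\int_\theta^t n(t-r)w(r)\,dr .\label{eq:S}
\end{align}
\end{subequations}
In particular $U_\theta=-m(t-\theta)w(\theta)$, $S_\theta=-n(t-\theta)w(\theta)$ and $U_t=\lambda U-pS$. Moreover $Q(\partial)S=-P(\partial)h$. If $\psi>0$ solves $Q(\partial)\psi=0$ on an interval, then on that interval
\begin{equation}\label{eq:sign}
\big(e^{Ct}\psi^2(S/\psi)'\big)'=e^{Ct}\psi\,Q(\partial)S .
\end{equation}

We call a pair $t_0<t_1$ a \emph{pulse} if
\begin{itemize}
\item $U(t_0,t_1)=S(t_0,t_1)=0$, and $S(t_0,t)>0$ for $t_0<t<t_1$;
\item $w(t_0)>0$ and $\bar w(t_1)>0$.
\end{itemize}
A pulse enters $D_{+1}$ on the line $v=0$ and leaves it on the line $u=0$. Both crossings are transversal, since $\dot s=w(t_0)$ at the entry and $\dot s=-\bar w(t_1)$ at the exit. A nearby solution that enters at time $\theta$ with $v=\eta$ therefore leaves at a time $\zeta(\theta,\eta)$ with $u=\Xi(\theta,\eta)$, and these functions are analytic.

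\begin{lemma}\label{lem:1}
At a pulse of length $L=t_1-t_0$ we have $\Xi_\theta=-m(L)w(t_0)$. Now suppose $m(L)=0$ and put
\[
\Phi(t)=p\int_0^L n(r)h(t-r)\,dr .
\]
Then $U$ and $S$ both vanish at $(t-L,t)$ exactly when $\Phi(t)=\Phi'(t)=0$. At a pulse of this length,
\[
\Xi_{\theta\theta}=-n(L)\,w(t_0)\,\Phi''(t_1)/\bar w(t_1),
\]
and $\Xi$ and $\Phi(t_1)$ have the same derivative with respect to any parameter in $h$.
\end{lemma}

\begin{proof}
For $\eta=0$ we have $\Xi=U(\theta,\zeta)$, so $\Xi_\theta=-m(\zeta-\theta)w(\theta)+\lambda\Xi\zeta_\theta$. This gives the first claim.

If $m(L)=0$, then $U(t-L,t)=\Phi(t)$ and $\Phi'=\lambda\Phi-pS(t-L,t)$. This gives the second claim. At the pulse it also gives $\Phi''=p(nw+\bar w)$, where $n=n(L)$, $w=w(t_0)$ and $\bar w=\bar w(t_1)$. Since $\zeta_\theta=-nw/\bar w$ and $m'(L)=-pn$,
\[
\Xi_{\theta\theta}=pnw(\zeta_\theta-1)=-nw\Phi''/\bar w .
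\]
The last claim holds because $U_t=0$ at the pulse.
\end{proof}

\begin{theorem}\label{th:1}
Let $\beta+a\sigma<0$. Then Eq.~\eqref{eq:sys} has a horseshoe for some $f$ and $\omega$ if and only if $b>\sigma-2\sqrt\beta$. More precisely:

(i) If $b\le\sigma-2\sqrt\beta$, then for all $f$ and $\omega$ every solution that is bounded in forward time converges to a $T$-periodic solution.

(ii) If $b>\sigma-2\sqrt\beta$, there are constants $0<c_1<c_2$ with the following property. For every sufficiently small $\omega$ and every $f=(1+c\omega^2)|P(i\omega)|$ with $c_1\le c\le c_2$, the period map has a hyperbolic set conjugate to the full shift on four symbols.

(iii) If in addition $\sigma+a>0$, then for every sufficiently small $\omega$ some amplitude is a dissipative tangency.
\end{theorem}

\begin{proof}
(i) With $\tilde y=y+\sqrt\beta\,x$ the system reads
\begin{align*}
\dot x&=\tilde y-\sqrt\beta\,x-g(x),\\
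\dot{\tilde y}&=(\sqrt\beta-\sigma)\tilde y+\sqrt\beta\,[(\sigma-2\sqrt\beta)x-g(x)]+f\sin\omega t .
\end{align*}
By Eq.~\eqref{eq:a} and the hypothesis, the bracket is nondecreasing in $x$. The system is therefore cooperative, and the argument of de Mottoni and Schiaffino \cite{dMS} applies, as follows.

The difference between a solution and its translate by $T$ solves a linear system with nonnegative off-diagonal coefficients. The closed first and third quadrants are forward invariant for that system. So the difference either enters one of them for good, or stays in a single open quadrant of mixed signs. In both cases $x(jT)$ and $\tilde y(jT)$ are eventually monotone in $j$. If they are bounded, they converge to a fixed point of the period map.

(ii) Put $\rho=1+c\omega^2$ and divide $u$, $v$ and $h$ by $\omega^2$. This leaves Eq.~\eqref{eq:out} unchanged. As $\omega\to0$, the new $h$ converges with all derivatives, on compact sets, to
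\[
h(t)=t^2/2-c .
\]

\emph{A tangent pulse of the limit problem.} Let $R$ be a random variable on $[0,\ell_0]$ with density proportional to $n$. Denote its mean by $\bar r$ and its variance by $V$. For $L=\ell_0$,
\[
\Phi(t)=\tfrac12M\big[(t-\bar r)^2+V-2c\big],\qquad M=p\int_0^{\ell_0}n>0 .
\]
At $c_0=V/2$ this has the double zero $t_1=\bar r>0$. Put $t_0=\bar r-\ell_0<0$.

A log-concave density has decreasing mean residual life \cite{BP}. Thus $\mathbb E(R-t)_+\le\bar r\,\mathbb P(R>t)$, with strict inequality near $\ell_0$. Integration over $t$ gives $\mathbb ER^2<2\bar r^2$, that is, $V<t_1^2$. The same argument for $\ell_0-R$ gives $V<t_0^2$. Hence $h(t_0)$ and $h(t_1)$ are positive, and so are $w(t_0)$ and $\bar w(t_1)$.

Suppose that $S(t_0,t)\le0$ at some point of $(t_0,t_1)$, and take $\psi=n(t-t_0)$ in Eq.~\eqref{eq:sign}. Then $(S/\psi)'$ takes the signs $+,-,+,-$ in this order, so $Q(\partial)S$ takes the signs $-,+,-$. This is impossible, because $Q(\partial)S=-P(\partial)h$ is a convex parabola. So $(t_0,t_1)$ is a pulse.

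Lemma \ref{lem:1} gives $\Xi_\theta=0$, $\Xi_{\theta\theta}<0$ and $\Xi_c<0$ at this pulse. For $c$ in a closed interval $[c_1,c_2]$ slightly below $c_0$, the function $\Xi(\cdot,0)$ therefore has two simple zeros $\theta_1,\theta_2$ near $t_0$.

\emph{Joining the pulses.} Let $\omega>0$ be small. Suppose a solution leaves $D_{+1}$ at time $\zeta$ with $u=\Xi$, and enters $D_{-1}$ at time $T/2+\theta'$ with $v=-\eta'$. The linear flow in $D_0$ gives
\begin{equation}\label{eq:join}
\Xi=-[h(\theta')-\eta']e^{-\lambda\Delta},\qquad
\eta'=-[h(\zeta)-\Xi]e^{-\mu\Delta},
\end{equation}
where $\Delta=T/2+\theta'-\zeta$.

Conversely, every solution of Eq.~\eqref{eq:join} with $(\theta,\eta)$ and $(\theta',\eta')$ near $(t_0,0)$ describes a true passage through $D_0$. Indeed $u<0<v$ on it, so $u+v$ decreases strictly from $h(\zeta)$ to $-h(\theta')$. Meanwhile $h(t)\ge h(\zeta)$ and $h(t-T/2)\ge h(\theta')$, because $\theta'<0<\zeta$. By the symmetry, Eq.~\eqref{eq:join} defines the half-period return map $(\theta,\eta)\mapsto(\theta',\eta')$.

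The right-hand sides of Eq.~\eqref{eq:join} tend to zero with all derivatives as $\omega\to0$. This is an anti-integrable limit in the sense of Ref.~\cite{AA}. For $\theta$ near $\theta_i$ we can solve the equations in the form
\[
\theta=\Theta_i(\eta,\theta'),\qquad \eta'=N_i(\eta,\theta'),\qquad i=1,2 .
\]
Here $|\partial_\eta\Theta_i|\le K$ for a constant $K\ge1$, and the other three partial derivatives tend to zero.

Given a sequence $(i_j)\in\{1,2\}^{\mathbb Z}$, consider
\[
\theta_j=\Theta_{i_j}(\eta_j,\theta_{j+1}),\qquad \eta_{j+1}=N_{i_j}(\eta_j,\theta_{j+1}).
\]
This is a contraction in the norm $\sup_j\max(|\theta_j|,2K|\eta_j|)$. It has exactly one solution near the sequence of points $(\theta_{i_j},0)$, and the solution depends continuously on the symbols in the product topology. The cone $2K|d\eta|\le|d\theta|$ is invariant and expanded by the return map, and the complementary cone is invariant and expanded by its inverse. We obtain a hyperbolic shift on two symbols per half period, and hence on four symbols per period.

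(iii) Now $\mu-\lambda=A>0$. Put $\varepsilon=e^{-\lambda T/2}$ and $\varepsilon_1=e^{-\mu T/2}$, so that $\varepsilon_1/\varepsilon\to0$. With $G=e^{-\lambda\zeta}\Xi$, Eq.~\eqref{eq:join} becomes
\[
G(\theta,\eta,c)=-\varepsilon e^{-\lambda\theta'}[h(\theta')-\eta'],\qquad \eta'=\varepsilon_1N(\theta,\eta,\theta',c),
\]
where $N$ has bounded derivatives. In the limit, $G=G_\theta=0$ and $G_{\theta\theta}G_c\ne0$ at $(t_0,0,c_0)$. The implicit function theorem gives a nearby parameter $c_\omega$ and a fixed point $(\theta_\omega,\eta_\omega)$ at which $G_\theta=0$. Substitute
\[
\theta=\theta_\omega+\varepsilon X,\qquad \eta=\eta_\omega+\varepsilon^{3/2}\varepsilon_1^{1/2}Y,\qquad c=c_\omega+\varepsilon^2Z .
\]
By Taylor's formula the return map converges on compact sets, with all derivatives in $(X,Y,Z)$, to
\[
X'=\frac{e^{\lambda t_0}}{w(t_0)}\Big(\tfrac12G_{\theta\theta}X^2+G_cZ\Big),\qquad Y'=0 .
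\]
This is the quadratic family. Every family of diffeomorphisms close enough to it has a generically unfolding quadratic homoclinic tangency of an area-contracting saddle \cite[Sec.~6.3]{PT}.
\end{proof}

In terms of the capacitance $C_0$, the inductance $L_0$, the total series resistance $R_0$ and the outer conductance $G_b$, the criterion reads
\[
G_b>R_0C_0/L_0-2\sqrt{C_0/L_0}.
\]
It does not involve the inner slope. It also holds for all $b\ge\sigma+2\sqrt\beta$, although the eigenvalues are then real in every region.

\section{Homoclinic Dynamics of Series LCR circuit systems}
\label{sec:3}

We now fix $\omega$, return to $h=1-\rho\cos\omega t$, and take $\rho<1$, $C>0$ and $b>\sigma-2\sqrt\beta$. The solution $u=v=0$ is then a periodic saddle $O$ inside $D_0$. Its local unstable and stable manifolds are $v=0$ and $u=0$.

Call a homoclinic orbit of $O$ \emph{primary} if it leaves $D_0$ exactly once. Up to the symmetry, such an orbit gives a zero of $U$. Conversely, a pulse extends to a primary homoclinic orbit if
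\begin{subequations}\label{eq:ends}
\begin{align}
e^{-\lambda t}h(t)&>e^{-\lambda t_0}h(t_0)&&(t<t_0),\label{eq:in}\\
e^{\mu t}h(t)&>e^{\mu t_1}h(t_1)&&(t>t_1).\label{eq:ex}
\end{align}
\end{subequations}
By Lemma \ref{lem:1} this orbit is transverse exactly when $m(t_1-t_0)\ne0$. Together with its mirror image it then yields a horseshoe whose orbits visit $D_{+1}$ and $D_{-1}$ in any prescribed order.

Condition \eqref{eq:in} holds if $w>0$ everywhere, and condition \eqref{eq:ex} holds if $\bar w>0$ everywhere. Both functions are positive when
\[
\rho<\rho_g:=\frac{\gamma}{\sqrt{\gamma^2+\omega^2}},\qquad \gamma=\min(\lambda,\mu).
\]
Since $h>0$, the second form of Eq.~\eqref{eq:U} shows that
\begin{equation}\label{eq:short}
U(\theta,t)>0\qquad\text{for }0\le t-\theta\le\ell_0 .
\end{equation}
Evaluating the integral in Eq.~\eqref{eq:U} gives
\begin{equation}\label{eq:H}
\begin{split}
U(t-L,t)&=H_L(0)-\rho\,\mathrm{Re}\big[H_L(i\omega)e^{i\omega t}\big],\\
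H_L(z)&=\frac{p(z+\mu)+(z-\lambda)e^{-zL}[m'(L)+(z+C)m(L)]}{Q(z)} .
\end{split}
\end{equation}
The same formula gives $S(t-L,t)$ if $H_L(z)$ is replaced by $(\lambda-z)[H_L(z)-m(L)e^{-zL}]/p$.

Suppose that the roots of $Q$ are complex, and put $\Omega=\sqrt{D-C^2/4}$. The second zero of $m$ is
\[
\ell=\ell_0+\frac\pi\Omega,\qquad \ell_0=\frac1\Omega\operatorname{arccot}\frac{C/2+q-\mu}{\Omega}.
\]
We have $m<0$ on $(\ell_0,\ell)$ and $n<0$ on $(\tau,\ell]$. The identity $m'^2+Cmm'+Dm^2=pq\,e^{-Ct}$ gives
\[
\kappa:=-n(\ell)=m'(\ell)/p=\sqrt{q/p}\;e^{-C\ell/2}.
\]
For $L=\ell$ the function of Lemma \ref{lem:1} is
\[
\Phi(t)=H_\ell(0)-\rho|H_\ell(i\omega)|\cos\omega(t-t_c),\qquad \omega t_c=-\arg H_\ell(i\omega).
\]
Its minimum vanishes at
\begin{equation}\label{eq:star}
\rho_*=\frac{|Q(i\omega)|}{D}\,
\frac{\mu-\lambda\kappa}{\big|\mu+i\omega-\kappa(\lambda-i\omega)e^{-i\omega\ell}\big|}.
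\end{equation}

The homogeneous outer flow carries $(1,0)$ to $(0,-\kappa)$ in time $\ell$. If $U=S=0$ at $(t_0,t_1)$, integration backwards from $t_1$ therefore gives a second formula,
\begin{equation}\label{eq:back}
S(t_0,t)=-\frac1\kappa\int_t^{t_1}n(\ell+t-r)\,\bar w(r)\,dr .
\end{equation}
Its kernel $-n/\kappa$ is positive for $0\le r-t<\ell-\tau$.

\begin{lemma}\label{lem:2}
Let $0<\rho_*<\rho<1$ and $t_c<t_+\le t_c+T/2$. Suppose that $U(\theta,t_+)>0$ for $t_+-\ell\le\theta\le t_+$. Then $U=S=0$ at some $(t_0,t_1)$ with $t_1<t_+$ and $\ell_0<t_1-t_0<\ell$. Moreover $t_0>\theta$ whenever $U(\theta,t)<0$ for some $t\in[\theta,\min(\theta+\ell,t_+)]$.
\end{lemma}

\begin{proof}
Among the points with $U\le0$ and $\theta\le t\le\min(\theta+\ell,t_+)$, choose $(t_0,t_1)$ with the largest $\theta$. The set is not empty, because $U(t_c-\ell,t_c)=\Phi(t_c)<0$.

Where $U<0$, we can increase $\theta$ without leaving the set. This proves the last claim and shows that $t_0>t_c-\ell$. It also shows that $U(t_0,\cdot)$ has the minimum value $0$ at $t_1$.

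The hypothesis excludes $t_1=t_+$. If $t_1=t_0+\ell$, then $t_c<t_1<t_c+T/2$ and $U_t=\Phi'(t_1)>0$, which contradicts minimality. With Eq.~\eqref{eq:short} we conclude that $\ell_0<t_1-t_0<\ell$ and that the minimum is interior. So $U_t=0$, and hence $S=0$.
\end{proof}

\begin{theorem}\label{th:2}
Suppose that $|b-\sigma|<2\sqrt\beta$, $C>0$ and $0<\rho_*<\rho_g$. At $f_*=\rho_*|P(i\omega)|$ the saddle $O$ has a primary quadratic homoclinic tangency, which unfolds with nonzero speed. For $\rho_*<\rho<\rho_g$ it has a transverse primary homoclinic orbit.
\end{theorem}

\begin{proof}
Let $U=S=0$ at $(t_0,t_1)$, with $0<t_1-t_0\le\ell$. Since $w,\bar w>0$, Eq.~\eqref{eq:S} gives $S>0$ for $t_0<t\le t_0+\tau$, and Eq.~\eqref{eq:back} gives $S>0$ for $t_1-\ell+\tau\le t<t_1$. These two intervals cover $(t_0,t_1)$. So $(t_0,t_1)$ is a pulse, and it satisfies Eq.~\eqref{eq:ends}.

At $\rho=\rho_*$, apply this and Lemma \ref{lem:1} to $(t_c-\ell,t_c)$. We find $\Xi_\theta=0$, $\Xi_{\theta\theta}>0$ and $\Xi_\rho=-|H_\ell(i\omega)|$.

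For $\rho>\rho_*$, take $t_+=t_c+T/2$. For $\ell_0\le t_+-\theta\le\ell$ we have $U_\theta\ge0$, so $U(\theta,t_+)\ge\Phi(t_+)>0$. Eq.~\eqref{eq:short} covers the remaining $\theta$. Lemma \ref{lem:2} then gives a pulse with $m(t_1-t_0)<0$.
\end{proof}

\subsection{Murali-Lakshmanan-Chua Circuit}

The standard parameters are $a=-1.02$, $b=-0.55$, $\beta=1$, $\sigma=1.015$ and $\omega=0.72$ \cite{Par}. Ref.~\cite{SAS} reports one-band chaos at $f=0.1$ and double-band chaos at $f=0.14$. For these parameters $A=-0.005$, $C=0.465$, $D=0.44175$, and
\begin{gather*}
\lambda=0.19040,\quad \mu=0.18540,\quad p=1.50755,\quad q=1.03755,\quad \Omega=0.62265,\\
\ell_0=0.8369,\quad \tau=2.4015,\quad \ell=5.8825,\quad \kappa=0.2113,\quad T=8.7266,\\
H_\ell(0)=0.4954,\quad |H_\ell(i\omega)|=2.7136,\quad \omega t_c=0.3364,\\
|P(i\omega)|=0.55371,\quad \rho_*=0.18256,\quad \rho_g=0.2494,\quad f_*=0.1011 .
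\end{gather*}

\begin{theorem}\label{th:3}
For the MLC circuit with these parameters:

(i) there is no primary homoclinic orbit for $0\le f<f_*$;

(ii) there is a transverse one, and hence a horseshoe, for every $f_*<f\le0.3$;

(iii) some amplitude in $(f_*,f_*+10^{-35})$ is a dissipative tangency.
\end{theorem}

\begin{proof}
(i) Here $w>0$. As a function of $L>0$, $U(t-L,t)$ has its local minima at $L=\ell+2\pi j/\Omega$, $j\ge0$. The minimum with $j=0$ is $\Phi(t)>0$. For $j\ge1$, Eq.~\eqref{eq:H} has the same form with $\kappa$ replaced by $\kappa_j=\kappa e^{-\pi Cj/\Omega}<0.021$. These minima are positive because
\[
\frac{|Q(i\omega)|}{D}\,\frac{\mu-\lambda\kappa_j}{|\mu+i\omega|+\kappa_j|\lambda-i\omega|}>0.185>\rho .
\]
So $U$ has no zero.

(ii) By Theorem \ref{th:2} it is enough to treat $0.249\le\rho\le0.542$. Note that $w>0$ on $[-T/2,0]$ and $\bar w>0$ on $[0,T/2]$.

\emph{Existence.} Take $t_+=T/4$, which lies in $(\ell_0,\tau)$. For $t_+-\ell\le\theta\le0$ we have $U_\theta\ge0$, so
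\[
U(\theta,t_+)\ge\Phi(t_+)=0.4954-0.8959\rho>0 .
\]
For $0\le\theta\le t\le t_+$ the function $h$ is increasing. With $L=t-\theta$, Eq.~\eqref{eq:U} gives
\[
U(\theta,t)\ge h(\theta)H_L(0)=h(\theta)\Big(1+\lambda\int_0^Lm\Big)\ge h(\theta)H_\ell(0)>0 .
\]
Lemma \ref{lem:2} therefore gives $(t_0,t_1)$ with $t_0<0$ and $t_1<T/4$.

\emph{Entry.} From $m(4)=-0.7304$ and $m'(4)=0.3614$, Eq.~\eqref{eq:H} gives
\[
U(t-4,t)=0.6233-\rho\,(2.5223\cos\omega t+0.4213\sin\omega t),
\]
and $S(-4,0)=0.1710+0.0620\rho$. We use three values of $\theta$:
\begin{center}
\begin{tabular}{c|c|c|c}
range of $\rho$ & $\theta$ & $U(\theta,\theta+4)$ & $\max e^{-\lambda\theta}h(\theta)/(1-\rho)$\\ \hline
$[0.249,\,0.3]$ & $-4$ & $0.6233-2.522\rho$ & $3.95$\\
$[0.3,\,0.45]$ & $-3$ & $0.6233-2.174\rho$ & $4.02$\\
$[0.45,\,0.542]$ & $-2.5$ & $0.6233-1.560\rho$ & $3.95$
\end{tabular}
\end{center}
The third column is negative on each range, so $t_0>\theta$. Since $e^{-\lambda t}h$ decreases on $[-T/2,0]$, we get $e^{-\lambda t_0}h(t_0)<4.1(1-\rho)$.

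The earlier local minima of $e^{-\lambda t}h$ lie at $t=r-jT$ with $j\ge1$ and $0<r<T/4$. For such $r$ we have $1-\cos\omega r\ge(2\omega r/\pi)^2$ and $e^{\lambda r}\le1+0.24r$. The values at these minima are therefore at least
\[
e^{\lambda T}(1-\rho)\,\frac{1+0.069r^2}{1+0.24r}\ge0.8\,e^{\lambda T}(1-\rho)>4.2(1-\rho).
\]
This proves condition \eqref{eq:in}.

\emph{Positivity.} As $\theta$ runs from $0$ to $-4$, the value $S(\theta,0)$ first increases from $0$ and then decreases to $S(-4,0)>0$. Hence $S(t_0,0)>0$. On $[-4,0]$ the function
\[
Q(\partial)S=0.0353-f\cos(\omega t+0.0065)
\]
changes sign once, from $+$ to $-$. Since $4<\pi/\Omega$, Eq.~\eqref{eq:sign} applies on this interval. A zero of $S$ in $(t_0,0)$ would force $Q(\partial)S$ to take the signs $-,+$ in this order. So $S>0$ on $(t_0,0]$, and $t_1>0$. On $[0,t_1)$ we have $S>0$ by Eq.~\eqref{eq:back}, because $t_1<\ell-\tau$.

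\emph{Exit.} The local minima of $e^{\mu t}h$ after $t_1$ lie beyond $3T/4$. Since $(1-\rho)e^{\mu T/2}>1.02$, their values exceed $e^{\mu T/4}$, which exceeds $e^{\mu t_1}h(t_1)$. This proves condition \eqref{eq:ex}. The orbit is transverse because $\ell_0<t_1-t_0<\ell$.

(iii) Because $A<0$, the saddle $O$ expands area, so the tangency at $f_*$ is not dissipative. We transfer it to an area-contracting saddle of period $50T$, using the return maps of Gavrilov and Shilnikov \cite{GS} with explicit errors. At the tangent pulse $(t_0,t_1)=(t_c-\ell,t_c)$,
\[
h(t_0)=1.133,\quad h(t_1)=0.828,\quad w(t_0)=0.125,\quad \bar w(t_1)=0.197 .
\]
Also $w,\bar w>0.049$ at all times.

\emph{The excursion.} The solution of Eq.~\eqref{eq:out} that enters at time $\theta$ with $v=\eta$ is
\[
u=U-\eta\,(m+pE)(t-\theta),\qquad s=S-\eta(\lambda+\mu)E(t-\theta).
\]
Both are entire functions of $(\theta,t,\eta,\rho)$. Consider the complex polydisc of radius $1/2$ about $(t_0,t_1,0,\rho_*)$. In Eq.~\eqref{eq:US} the path then has length at most $6.9$, and
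\[
|m|\le3.3,\quad |n|\le1.3,\quad |E|\le1.93,\quad |h|\le1.73,\quad |w|\le0.86 .
\]
So $|u|,|s|<25$ on the polydisc. Put $\delta=e^{-\lambda(50T-\ell)/2}<1.7\times10^{-18}$ and
\[
\theta=t_0+\delta X,\quad t=t_1+\delta Y,\quad \eta=\delta^2W,\quad \rho=\rho_*+\delta^2Z ,
\]
with complex $X,Y,W,Z$ of modulus at most $100$. By Cauchy's estimates:
\begin{itemize}
\item $s/\delta$ differs from $\kappa w(t_0)X-\bar w(t_1)Y$ by less than $2\times10^6\delta$;
\item $u/\delta^2$ differs by less than $10^9\delta$ from a quadratic form in $(X,Y)$, with coefficients at most $100$, plus a linear form in $(W,Z)$.
\end{itemize}
Rouch\'e's theorem gives a unique exit time $Y$, within $2\times10^7\delta$ of $\kappa w(t_0)X/\bar w(t_1)$. Substituting it and using Lemma \ref{lem:1}, we obtain
\begin{equation}\label{eq:Xi}
\Xi/\delta^2=d_0X^2+d_1W-d_2Z+\mathcal E ,
\end{equation}
where
\[
d_0=\tfrac12\Xi_{\theta\theta}=0.0173,\qquad d_1=p\kappa/q=0.307,\qquad d_2=|H_\ell(i\omega)|=2.714 .
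\]
Here and below, $\mathcal E$ denotes holomorphic errors, real for real arguments, of modulus below $10^{-5}$ on the polydisc of radius $100$. On the real domains used below, their first and second derivatives are less than $2\times10^{-7}$ and $4\times10^{-9}$.

\emph{The return map.} The next entry into $D_{+1}$ occurs at time $50T+\theta'$ with $v=\eta'$ if
\[
\Xi=[h(\theta')-\eta']e^{-\lambda\Delta},\qquad \eta'=[h(\zeta)-\Xi]e^{-\mu\Delta},
\]
where $\Delta=50T+\theta'-\zeta$. In the scaled variables these equations read
\begin{equation}\label{eq:ret}
d_0X^2+d_1W-d_2Z=h(t_0)+\mathcal E,\qquad W'=W_0+\mathcal E .
\end{equation}
The errors depend on $(X,W,Z,X')$, and $W_0=e^{(\lambda-\mu)(50T-\ell)}h(t_1)=7.12$.

We check that real solutions of these equations are orbits of the circuit. For the excursion, subtract $\eta e^{-\mu(t-\theta)}$ from $v$, subtract $\Xi e^{\lambda(t-\zeta)}$ from $u$, and subtract both from $h$. This preserves $s$ and Eq.~\eqref{eq:out}, and it keeps $w,\bar w>0.04$. Eqs.~\eqref{eq:S} and \eqref{eq:back} then give $s>0$ between entry and exit, except possibly on an interval of length less than $10^{-15}$ starting at $\theta+\tau$. On that interval $s>0$ too, since $s(\theta+\tau)>0.01$ and $|\dot s|<100$.

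For the passage through $D_0$ we have $u,v>0$, so $D_{-1}$ is not reached. On the line $s=0$,
\[
\dot s=(\lambda+\mu)u-\bar w=w-(\lambda+\mu)v .
\]
So $s$ cannot return to zero in forward time while $u<0.1$, nor in backward time while $v<0.1$. These initial and final parts of the passage overlap.

\emph{The tangency.} Let $Z_0=d_1W_0/d_2=0.806$, and restrict to $|Z-Z_0|\le0.1$, $-1\le W\le8$ and $|X'|\le20$. The first equation in \eqref{eq:ret} has a unique root $X\in(5,16)$. It satisfies $|\partial X/\partial W|<2$ and $|\partial X/\partial X'|<10^{-5}$, and the corresponding derivatives of $W'$ are less than $10^{-5}$.

The contraction and cone argument of Theorem \ref{th:1}(ii) now gives a saddle fixed point $O'$. Its stable manifold contains a graph over $-1\le W\le8$. This graph crosses $W=0$, which lies in the unstable manifold of $O$, transversally. The unstable manifold of $O'$ contains a graph $W=\Gamma(X,Z)$ over $|X|\le20$.

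We have $\|\Gamma-W_0\|_{C^2}\le10^{-4}$, because the graph transform preserves this bound. Indeed, along any graph obeying it, the root $X(X',Z)$ has first and second derivatives below $20$. The chain rule and the bounds on $\mathcal E$ then give the bound for the image graph.

On $W=\Gamma$, Eq.~\eqref{eq:Xi} equals $d_0X^2-d_2(Z-Z_0)$ up to an error of $C^2$ norm at most $10^{-4}$. So for some $Z$ with $|Z-Z_0|<0.1$, the unstable manifold of $O'$ has a quadratic tangency with $\Xi=0$, which lies in the stable manifold of $O$. This tangency unfolds with nonzero speed.

By the inclination lemma \cite{PT}, the stable manifold of $O'$ accumulates on that of $O$, in the $C^2$ sense jointly with the parameter. Hence $O'$ has quadratic homoclinic tangencies, unfolding with nonzero speed, at amplitudes arbitrarily close to this one. The orbit $O'$ spends a time $L$ in $D_{+1}$ with $|L-\ell|<10^{-15}$. By Liouville's formula the product of its multipliers is
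\[
\exp(-50AT-kL)=0.56<1 .
\]
Finally, $f-f_*=|P(i\omega)|\delta^2Z$ lies in $(0,10^{-35})$.
\end{proof}

\subsection{Forced series LCR circuit with a \emph{Simplified nonlinear element}}

The normalized parameters of this circuit are $a=-1.148$, $b=5.125$, $\beta=\sigma=0.9865$ and $\omega=0.7084$ \cite{Par}. Ref.~\cite{SAS} reports one-band chaos at $f=0.3065$ and double-band chaos at $f=0.31$. The roots of $Q$ are now real, and
\begin{gather*}
\lambda=0.47129,\qquad \mu=0.30979,\qquad p=11.708,\qquad |P(i\omega)|=0.65786,\\
m(t)=-1.7533\,e^{-1.2405t}+2.7533\,e^{-4.8710t}.
\end{gather*}
Thus $m<0$ beyond $\ell_0$ and $n<0$ beyond $\tau$. Define
\[
f_\infty=\mu\sqrt{\lambda^2+\omega^2}\;|Q(i\omega)|/D=0.30673 .
\]

\begin{theorem}\label{th:4}
This circuit has no primary homoclinic orbit for $0\le f\le f_\infty$. It has a transverse one, and hence a horseshoe, for every $0.3075\le f\le0.36$.
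\end{theorem}

\begin{proof}
For $f\le0.36$ we have $\rho<0.548<\lambda/\sqrt{\lambda^2+\omega^2}$. So $w>0$, and condition \eqref{eq:in} holds. Put $r=f/f_\infty$ and $\varphi=\omega t+0.4952$, where the added phase is the argument of $(\mu+i\omega)/Q(i\omega)$. Letting $L\to\infty$ in Eq.~\eqref{eq:H} gives
\[
U_\infty=G_0(1-r\cos\varphi),\qquad
pS_\infty=G_0\big[\lambda-r(\lambda\cos\varphi+\omega\sin\varphi)\big],
\]
with $G_0=p\mu/D=0.6003$. By Eq.~\eqref{eq:US},
\begin{itemize}
\item $U(\theta,t)>0$ if $t-\theta\le\ell_0$, and $U(\theta,t)>U_\infty(t)$ otherwise;
\item $S(\theta,t)>0$ if $0<t-\theta\le\tau$, and $S(\theta,t)>S_\infty(t)$ if $t-\theta>\tau$.
\end{itemize}
For $r\le1$ it follows that $U>0$, which proves the first claim.

Now let $1.0024\le r\le1.174$, which covers the stated amplitudes. Let $t_-$, $t_*$ and $t_+$ be the times with $\varphi=-4.2$, $0$ and $\pi/2$. Since $w<2\lambda$,
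\[
U(t_-,t_*)\le-G_0(r-1)+2\lambda\int_{4.2/\omega}^\infty|m|<-0.0014+0.0009<0 .
\]
On the other hand $U(\theta,t_+)>0$ for all $\theta\le t_+$. Choose $(t_0,t_1)$ with the largest $\theta$ among the points with $U\le0$ and $t_-\le\theta\le t\le t_+$. As in Lemma \ref{lem:2}, $U=S=0$ there and $t_1-t_0>\ell_0$. In particular $m(t_1-t_0)\ne0$.

From $U_\infty(t_1)<0$ we get $\varphi(t_1)<0.56$. For $-4.2\le\varphi\le-0.1$ we have $\lambda\cos\varphi+\omega\sin\varphi<0.399$, so $S_\infty>0$. Hence $S(t_0,t)>0$ for all $t>t_0$ in this range, and $\varphi(t_1)>-0.1$. For $-0.1\le\varphi\le0.56$,
\[
Q(\partial)S=0.146-f\cos(\varphi-0.320)<0 .
\]
We apply Eq.~\eqref{eq:sign} with $\psi$ an exponential solution. It shows that $S$ stays positive until $t_1$ and that $\dot S(t_1)<0$. So $\bar w(t_1)>0$, and $(t_0,t_1)$ is a pulse.

It remains to check condition \eqref{eq:ex}. We have $-0.6<\omega t_1<0.07$. The function $\bar w$ increases for $-1.15\le\omega t\le1.9$ and is positive on $[0,T/2]$. So $\bar w>0$ on $[t_1,T/2]$. For $t\ge T/2$,
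\[
e^{\mu t}h(t)\ge(1-\rho)e^{\mu T/2}>1.7>e^{\mu t_1}h(t_1).\qedhere
\]
\end{proof}

\section{Conclusions}

For series LCR circuits with a saddle at the origin, the single inequality $b>\sigma-2\sqrt\beta$ decides whether a sinusoidal source can produce a horseshoe. The MLC circuit and the circuit with the simplified element are both chaotic in this sense at their published double-band amplitudes. In each circuit, primary homoclinic orbits first appear between the one-band and double-band amplitudes reported in Ref.~\cite{SAS}. For the standard MLC circuit we have also proved the existence of period-doubling cascades, antimonotonicity and strange attractors.

These results have limits. Theorems \ref{th:3}(i) and \ref{th:4} exclude only primary homoclinic orbits, so they do not exclude chaos at smaller amplitudes. The attractors of Theorem \ref{th:3}(iii) are very small, and we have not shown that the large sets seen at $f=0.14$ and $f=0.31$ are strange attractors. The parallel circuits of Ref.~\cite{SAS} have no saddle in the central region and are not covered by this method.

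\begin{thebibliography}{99}
\bibitem{Mat} T. Matsumoto, IEEE Trans. Circuits Syst. {\bf 31}, 1055 (1984).
\bibitem{MLC} K. Murali, M. Lakshmanan and L. O. Chua, IEEE Trans. Circuits Syst. I {\bf 41}, 462 (1994).
\bibitem{Arul} A. Arulgnanam, K. Thamilmaran and M. Daniel, Chaos Solitons Fractals {\bf 42}, 2246 (2009).
\bibitem{SAS} G. Sivaganesh, A. Arulgnanam and A. N. Seethalakshmi, \emph{A complete analytical study on the dynamics of simple chaotic systems}, arXiv:1801.05730.
\bibitem{Lev} N. Levinson, Ann. Math. {\bf 50}, 127 (1949).
\bibitem{GZ} O. Gjata and F. Zanolin, \emph{An application of the Melnikov method to a piecewise oscillator}, Contemporary Mathematics {\bf 4}, 249 (2023).
\bibitem{SR} S. W. Shaw and R. H. Rand, Int. J. Non-Linear Mech. {\bf 24}, 41 (1989).
\bibitem{Hog} S. J. Hogan, Proc. R. Soc. Lond. A {\bf 439}, 155 (1992).
\bibitem{OMW} A. Oksasoglu, D. Ma and Q. D. Wang, Int. J. Bifurcation Chaos {\bf 16}, 3207 (2006).
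\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press, 1993).
\bibitem{MV} L. Mora and M. Viana, Acta Math. {\bf 171}, 1 (1993).
\bibitem{GST} S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, Nonlinearity {\bf 21}, 923 (2008).
\bibitem{YA} J. A. Yorke and K. T. Alligood, Bull. Amer. Math. Soc. {\bf 9}, 319 (1983).
\bibitem{Rob} S. E. Newhouse, Publ. Math. IH\'ES {\bf 50}, 101 (1979); C. Robinson, Commun. Math. Phys. {\bf 90}, 433 (1983).
\bibitem{KKY} I. Kan, H. Ko\c{c}ak and J. A. Yorke, Ann. Math. {\bf 136}, 219 (1992).
\bibitem{dMS} P. de Mottoni and A. Schiaffino, J. Math. Biol. {\bf 11}, 319 (1981).
\bibitem{BP} R. E. Barlow and F. Proschan, \emph{Mathematical Theory of Reliability} (Wiley, 1965).
\bibitem{AA} S. Aubry and G. Abramovici, Physica D {\bf 43}, 199 (1990).
\bibitem{Par} The normalized parameters of both circuits are listed in \emph{Enhancement of induced synchronization by transient uncoupling in coupled simple chaotic systems}, arXiv:1902.06049, Sec.~III. See also arXiv:1709.04132.
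\bibitem{GS} N. K. Gavrilov and L. P. Shilnikov, Math. USSR Sb. {\bf 17}, 467 (1972); {\bf 19}, 139 (1973).
\end{thebibliography}

\end{document}
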